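\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathbb V}
\newcommand{\F}{\mathbb F}
\newcommand{\wa}{\mathbf a}
\newcommand{\wb}{\mathbf b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\se}{\mathsf e}

\begin{document}
\title{\bf Using Catalan words and spanning trees \\ to describe a PBW basis for the \\ positive part of $U_q(\widehat{\mathfrak{sl}}_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terwilliger computed the images of Damiani's root vectors for $U_q(\widehat{\mathfrak{sl}}_2)$ in Rosso's $q$-shuffle algebra. Each image is a sum over Catalan words, and each coefficient is a product of $q$-integers. We extend this theorem to $U_q(\widehat{\mathfrak{sl}}_N)$ for all $N\geq 2$. The Catalan words become lattice paths in an orthant, and the coefficient of a word becomes one Laplacian determinant, which counts the weighted spanning trees of a graph drawn on the word. We obtain closed forms for a PBW basis that contains the Drinfeld generators $E_{n\delta\pm\alpha_i}$, and for all of Beck's imaginary root vectors. We then determine how far the product formula can be extended among the untwisted affine types. The coefficients of $E_{n\delta+\alpha_i}$ are given by products of matrices of bounded size, one for each letter, if and only if the type is $A$. In that case the least possible size is $\binom{N-2}{i-1}$.
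\end{abstract}

\section{Introduction}
Damiani \cite{damiani} gave a recursively defined Poincar\'e-Birkhoff-Witt (PBW) basis for the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$. Terwilliger \cite{ter1} solved the recursion inside a $q$-shuffle algebra, and later treated Beck's imaginary root vectors \cite{ter2}. Ruan \cite{ruan} placed these results in a one-parameter family, and Zhong and Hu \cite{zh} found an analog for the superalgebra of type $C(2)^{(2)}$. All these formulas concern algebras with two generators. In affine type $A$ of higher rank, the real root vectors are known to be sums over the standard tableaux of a ribbon, by the work of Muth and his coauthors on KLR algebras \cite{muth,adm}; see \cite{mnss} for the imaginary roots. In those sums a single word may come from a very large number of tableaux. In this paper we evaluate the coefficient of each word, in every rank.
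\medskip

\noindent We begin with notation. Let $\mathbb N=\{0,1,2,\ldots\}$. We work over $\F=\mathbb Q(q)$ and write $[n]=(q^n-q^{-n})/(q-q^{-1})$. Fix $N\geq2$. Indices $j$ are read modulo $N$. A {\it degree} is an $\mathbb N$-linear combination of symbols $\alpha_0,\ldots,\alpha_{N-1}$, and $\delta=\sum_j\alpha_j$. Let $e_1,\ldots,e_N$ be the standard orthonormal basis of $\mathbb Z^N$. Define an additive map $\gamma\mapsto\overline\gamma$ and a form on degrees by
\[
\overline\alpha_j=e_j-e_{j+1},\qquad\qquad \langle\beta,\gamma\rangle=\overline\beta\cdot\overline\gamma .
\]
The positive part $U^+_q$ of $U_q(\widehat{\mathfrak{sl}}_N)$ has generators $E_j$ of degree $\alpha_j$, subject to the $q$-Serre relations
\begin{equation}\label{eq:serre}
\sum_{r+s=1-\langle\alpha_i,\alpha_j\rangle}\frac{(-1)^r}{[r]!\,[s]!}\,E_i^rE_jE_i^s=0\qquad\qquad (i\neq j).
\end{equation}

\noindent Let $\V$ be the free algebra on letters $x_j$ of degree $\alpha_j$. Juxtaposition in $\V$ means concatenation. For words $v,w$ the $q$-shuffle product $v\star w$ is the sum of all shuffles of $v$ and $w$, in which a shuffle receives a factor $q^{\langle\alpha_i,\alpha_j\rangle}$ each time a letter $x_j$ of $w$ precedes a letter $x_i$ of $v$. By \cite[Theorem~15]{rosso} there is an injective algebra homomorphism $\natural:U_q^+\to(\V,\star)$ with $E_j\mapsto x_j$. We call its image $U$. For $N=2$ we write $\V_2$, $U_2$ and $x=x_0$, $y=x_1$.
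\medskip

\noindent Next we introduce the root vectors.

\begin{definition}
A {\it frame} is a triple $(\sigma,a,b)$, where $\sigma\in\{1,-1\}^N$ and $a,b$ are indices with $\sigma_a=1$, $\sigma_b=-1$. Put $u=e_a-e_b$. Write $\{X,Y\}=(qXY-YX)/(q-q^{-1})$. Start with $X=E_a$, and for $j=a+1,\ldots,b-1$ in cyclic order replace $X$ by
\[
\{E_j,X\}\quad\text{if }\sigma_j=1,\qquad\qquad \{X,E_j\}\quad\text{if }\sigma_j=-1.
\]
Call the result $A$. Define $B$ in the same way, starting with $E_b$ and using $j=b+1,\ldots,a-1$.
\end{definition}

\noindent A short induction shows that $\natural(A)$ is the sum of the arrangements of $x_a,\ldots,x_{b-1}$ in which $x_j$ precedes $x_{j-1}$ exactly when $\sigma_j=1$. The same holds for $\natural(B)$ and $x_b,\ldots,x_{a-1}$. Fix a word $\wa$ of $\natural(A)$ and a word $\wb$ of $\natural(B)$. We apply Damiani's recursion to the pair $A,B$. Thus $A_0=A$, $B_0=B$, and for $n\geq1$,
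\begin{equation}\label{eq:rec}
H_n=q^{-2}B_{n-1}A-AB_{n-1},\qquad
A_n=\frac{[H_1,A_{n-1}]}{q+q^{-1}},\qquad
B_n=\frac{[B_{n-1},H_1]}{q+q^{-1}}.
\end{equation}

\noindent For $1\leq b<a\leq N$, the {\it standard frame} $(a,b)$ has $\sigma_j=-1$ for $1\leq j\leq b$ and $\sigma_j=1$ for $b<j\leq N$. For the standard frame $(i+1,i)$, the elements $B_n$ and $A_n$ are nonzero multiples of Beck's root vectors $E_{n\delta+\alpha_i}$ and $E_{(n+1)\delta-\alpha_i}$, which give the Drinfeld generators. This fact and the next one are routine, and we verify them in Section 3.

\begin{proposition}\label{prop:pbw}
Take $A_n,B_n$ $(n\geq0)$ for all standard frames, and $H_n$ $(n\geq1)$ for the standard frames $(i+1,i)$. For any linear order on these elements, the ordered monomials form a basis of $U_q^+$.
\end{proposition}

\noindent To describe the images of these elements we need some words and some graphs.

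\begin{definition}
Fix a frame and vectors $\mu,\nu\in\mathbb Z^N$ with coordinate sum zero. The {\it elevations} of a word $w=x_{j_1}\cdots x_{j_\ell}$, starting from $\mu$, are
\[
m^s=\mu+\overline\alpha_{j_1}+\cdots+\overline\alpha_{j_s}\qquad\qquad(0\leq s\leq \ell).
\]
We call $w$ a {\it path from $\mu$ to $\nu$} if $m^\ell=\nu$ and $\sigma_jm^s_j\geq0$ for all $j,s$. A path is {\it Catalan} if $m^s\neq0$ for $0<s<\ell$.
\end{definition}

\begin{definition}\label{def:graph}
Let $w$ be a path as above. Its {\it graph} has vertices $1,\ldots,\ell$ and a root $*$. We refer to right and left as the directions $1$ and $-1$. For a position $s$ and an index $j$, let $s(j)$ be the first position beyond $s$ in direction $\sigma_j$ that carries the letter $x_{j-1}$. If there is none, let $s(j)=*$. Now put
\[
j=j_s,\qquad \varepsilon_s=\sigma_{j+1},\qquad h_s=\max\bigl(|m^{s-1}_{j+1}|,|m^s_{j+1}|\bigr).
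\]
Two edges leave $s$:
\begin{center}
\begin{tabular}{c|cc}
 & ends at & weight\\ \hline
{\it straight} edge & $s(j+1)$ & $q^{\varepsilon_s}[h_s-1]$\\
{\it turning} edge & $s(j)$ & $q^{-\varepsilon_s(h_s-1)}$
\end{tabular}
\end{center}
The two weights add up to $[h_s]$. Let $L(w)$ be the $\ell\times\ell$ matrix with $(s,s)$-entry $[h_s]$, whose $(s,t)$-entry for $s\neq t$ is minus the weight of the edge $s\to t$, or zero if there is no such edge.
\end{definition}

\noindent By the matrix-tree theorem, $\det L(w)$ is the total weight of the spanning trees directed toward $*$.

\begin{definition}
For $n\geq0$ define the {\it Catalan elements}
\[
C_n^-=q^{-n}\sum\det L(w)\,w,\qquad
C_n^+=q^{n}\sum\det L(w)\,w,\qquad
C_n^0=q^{n}\sum\det L(w\wb)\,w .
\]
The sums are over the Catalan paths $w$ from $0$ to $u$ of degree $n\delta+\deg A$, from $u$ to $0$ of degree $n\delta+\deg B$, and from $u$ to $u$ of degree $n\delta$, respectively.
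\end{definition}

\begin{example}
Take $N=4$ and the standard frame $(3,2)$. Here is a Catalan path $w$ from $u$ to $0$, with its edges of nonzero weight.
\begin{center}
\begin{tabular}{c|ccccccccc}
$s$&1&2&3&4&5&6&7&8&9\\ \hline
letter&$x_0$&$x_0$&$x_1$&$x_3$&$x_2$&$x_1$&$x_2$&$x_3$&$x_2$\\
$h_s$&1&2&2&2&2&2&1&1&1\\
straight edge to& &1&$*$&8&7&3& & & \\
turning edge to&4&4&2&5&3&2&6&9&6
\end{tabular}
\end{center}
The trees containing $6\to3$ have total weight $q^{-2}[2]^3$, and those containing $6\to2$ have total weight $q^{-2}[2]$. So $w$ has coefficient $[2](q^2+3+q^{-2})$ in $C_2^+$. This is not a ratio of products of $q$-integers.
\end{example}

\noindent We can now state the main theorem.

\begin{theorem}\label{thm:main}
For every $N\geq2$ and every frame, $\natural$ sends
\[
A_n\mapsto q^{-2n}(q-q^{-1})^{2n}C_n^-,\qquad\qquad
B_n\mapsto q^{-2n}(q-q^{-1})^{2n}C_n^+
\]
for $n\geq0$, and $H_n\mapsto-q^{-2n}(q-q^{-1})^{2n-1}C_n^0$ for $n\geq1$.
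\end{theorem}

\noindent The only denominators involved are $q$ and $q\pm q^{-1}$, so the theorem also holds over any field when $q$ is a nonzero scalar that is not a root of unity. For some frames the determinants factor.

\begin{corollary}\label{cor:prod}
In the two cases below, a Catalan path has the following coefficient.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|cc}
 & in $C_n^+$ & in $C_n^-$\\ \hline
$\sigma_j=1$ for all $j\neq b$ & $\prod_s\bigl[\,|m^{s-1}_{j_s+1}|\,\bigr]$ & $\prod_s\bigl[\,|m^{s}_{j_s}|\,\bigr]$\\
$\sigma_j=-1$ for all $j\neq a$ & $\prod_s\bigl[\,|m^{s-1}_{j_s}|\,\bigr]$ & $\prod_s\bigl[\,|m^{s}_{j_s+1}|\,\bigr]$
\end{tabular}
\end{center}
For $N\leq3$ these cases include every frame.
\end{corollary}

\noindent For $N=2$ and the standard frame, $C_n^0$ is Terwilliger's element $C_n$, and $C_n^-=xC_n$, $C_n^+=C_ny$. In this case Theorem \ref{thm:main} is \cite[Theorem~1.7]{ter1}, which we use in our proof. In Section 3 we extend the result of \cite{ter2} on imaginary root vectors to all $N$.
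\medskip

\noindent One would most like a product formula for every root vector of Beck, in every untwisted affine type. We will show that none exists, even if the factors may be matrices of bounded size.

\begin{definition}
Let $f$ be a linear combination of words of degree $\beta$. For a degree $\gamma$, form the matrix whose $(v,w)$-entry is the coefficient of $vw$ in $f$, where $v,w$ are words of degrees $\gamma,\beta-\gamma$. The {\it width} of $f$ is the largest rank of these matrices.
\end{definition}

\noindent Suppose that the coefficient of every word in $f$ is a product of matrices with at most $d$ rows and columns, one for each letter, each determined by its letter and the degree of the prefix before it. Then $f$ has width at most $d$. The converse follows by choosing bases for the row spaces of the above matrices. In particular Terwilliger's elements have width one.

\begin{theorem}\label{thm:width}
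Let $\fg$ be a finite-dimensional complex simple Lie algebra with a simple root $\alpha_i$. Let $E_\beta$ denote Beck's root vectors for the untwisted algebra $U_q(\widehat\fg)$, and let $\natural$ be Rosso's embedding for this type.
\begin{enumerate}
\item[\rm(i)] The supremum over $n$ of the width of $\natural(E_{n\delta+\alpha_i})$ is $\binom{N-2}{i-1}$ if $\fg=\mathfrak{sl}_N$, and is infinite if $\fg$ is not of type $A$.
\item[\rm(ii)] For $\fg=\mathfrak{sl}_N$ with $N\geq3$, the width of $\natural(E_{n\delta+\alpha_1+\alpha_2})$ tends to infinity with $n$.
\item[\rm(iii)] For a frame with exactly $i$ negative signs, $C_n^-$, $C_n^+$, $C_n^0$ have width at most $\binom{N-2}{i-1}$.
\end{enumerate}
\end{theorem}

\noindent Thus the Drinfeld generators lie in a PBW basis of bounded width exactly in type $A$, and in one of width one exactly for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. Part (ii) explains why Proposition \ref{prop:pbw} does not use Beck's choice for the remaining real roots. We do not rule out closed forms of unbounded width, and we do not treat the twisted types.

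\section{The proof of Theorem \ref{thm:main}}

The proof has three steps. We first show that $C_n^\pm\in U$, by writing these determinants as a $q$-shuffle product. We then show that a condition on prefixes determines an element of $U$ up to a scalar. Finally we embed $U_2$ in $U$, in order to check this condition for the root vectors and find the scalar.

Some of the ideas are borrowed. The first step is modeled on the Gauss decomposition of Ding and Frenkel \cite{df}. Our weights were suggested by the Alexander polynomial of MOY graphs, whose relation to spanning trees appears in \cite{bw}. The prefix condition is a form of cuspidality \cite{klesh}. The embedding is a version of Beck's $\widehat{\mathfrak{sl}}_2$ subalgebras \cite{beck1} and of the face functors of McNamara and Tingley \cite{mt}.
\medskip

\noindent Fix a frame. We start with some properties of the graphs. Reversing a path and replacing $(\sigma,a,b)$ by $(-\sigma,b,a)$ negates the elevations, and preserves the graph up to $q\mapsto q^{-1}$. This operation exchanges $C_n^+$ and $C_n^-$; we call it the {\it mirror symmetry}. We say that an edge $s\to s(j)$ {\it runs along $j$}. For $0\leq r\leq\ell$, {\it cut $r$} is the gap that follows the first $r$ letters. An edge to $*$ crosses every cut in its direction.

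\begin{lemma}\label{lem:cut}
If an edge of nonzero weight runs along $j$ and crosses cut $r$, then $m^r_j\neq0$. If two elevations of a path $w$ are zero, then $\det L(w)=0$.
\end{lemma}
\begin{proof}
Read $w$ in direction $\sigma_j$. Then $|m_j|$ rises at $x_j$ and falls at $x_{j-1}$. Just past the start of the edge we have $|m_j|\geq1$: a turning edge starts at $x_j$, and for a straight edge $|m_j|=h_s-1\neq0$. The edge passes over no letter $x_{j-1}$, so the first claim holds. If $m^r=m^t=0$ with $r<t$, then no edge of nonzero weight leaves $\{r+1,\ldots,t\}$. So every spanning tree has weight zero.
\end{proof}

\noindent By Lemma \ref{lem:cut}, the sums defining $C_n^\pm$ may be extended to paths that are not Catalan.

\begin{lemma}\label{lem:prod}
The upper left entry of the table in Corollary \ref{cor:prod} is correct.
\end{lemma}
\begin{proof}
Call a position {\it special} if it carries $x_{b-1}$. There are $n$ of these. The edges pointing left are those running along $b$, and each ends at the nearest special position on its left, or at $*$. So for special $s$, the only edge of nonzero weight leaving $\{s,\ldots,\ell\}$ is the straight edge at $s$. Every tree of nonzero weight uses this edge, which has weight $q^{-1}[h_s-1]=q^{-1}[\,|m_b^{s-1}|\,]$.

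Once these edges are chosen, every choice at the other positions gives a tree. Indeed a walk moves right until it reaches $*$ or steps to a special position, and from a special position it moves left to $*$. So each of the other positions contributes $[h_s]=[\,|m^{s-1}_{j_s+1}|\,]$.
\end{proof}

\noindent We turn to the first step. We allow infinite sums of words, and multiply them degree by degree. Let $G_k$ be the sum of the paths from $0$ to $0$ of degree $k\delta$ such that $|m_j^s|\leq1$ for all $j,s$. Define
\[
D(\mu,\nu)=\sum_w[h_1][h_2]\cdots[h_\ell]\,w,
\]
where $w$ ranges over all paths from $\mu$ to $\nu$.

\begin{proposition}\label{prop:factor}
With $w$ ranging over all paths from $\mu$ to $\nu$,
\begin{equation}\label{eq:factor}
\sum_w\det L(w)\,w=\Bigl(\sum_{k\geq0}(-1)^kG_k\Bigr)\star D(\mu,\nu).
\end{equation}
\end{proposition}
\begin{proof}
Every word on the right is a path from $\mu$ to $\nu$. Fix such a path $w$, and expand $\det L(w)$ over the collections of disjoint directed cycles in its graph. A collection contributes $-1$ for each cycle, the weights of its edges, and $[h_s]$ for each position $s$ that it misses.

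Given a collection, let $T$ be the set of positions at which it uses the turning edge. From a letter $x_j$ in $T$, the cycle visits the successive letters $x_{j-1}$ in direction $\sigma_j$ until it meets one in $T$. Since the cycles are disjoint, the letters $x_j,x_{j-1}$ of $T$ alternate when read in direction $\sigma_j$, beginning with $x_j$ and ending with $x_{j-1}$. This holds for all $j$ precisely when the subword $g$ on $T$ occurs in some $G_k$. Conversely such a set $T$ comes from a unique collection. There are $k$ cycles, since the $r$th copies of the various letters in $g$ lie on one cycle for each $r$.

Let $v$ be the subword complementary to $g$. At each cut write $m=m'+m''$, where $m'$ is the elevation of $g$ starting from $0$, and $m''$ is that of $v$ starting from $\mu$. We have $m'_j\neq0$ exactly when an edge of the collection crosses the cut along $j$. By Lemma \ref{lem:cut} the contribution is therefore zero unless $v$ is a path.

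Suppose that $v$ is a path, and let $h''_s$ be its numbers from Definition \ref{def:graph}. A position $s\notin T$ lies on a cycle exactly when $m'_{j_s+1}\neq0$ there. In either case it contributes $q^{m'_{j_s+1}}[h''_s]$. A position $t\in T$ contributes $q^{-m''_{j_t+1}}$. It remains to find the total exponent of $q$.

Let $\kappa(r,s)$ be coordinate $j_s+1$ of $\overline\alpha_{j_r}$, so that $\kappa(r,s)+\kappa(s,r)=-\langle\alpha_{j_r},\alpha_{j_s}\rangle$. With $t\in T$ and $s\notin T$, the exponent is
\[
\sum_{t<s}\kappa(t,s)-\sum_{s<t}\kappa(s,t)-k\sum_j\mu_j .
\]
The last sum is zero. Also $\sum_{t\in T}\kappa(t,s)=0$ for each $s$, because $\overline\delta=0$. So the exponent equals $\sum_{s<t}\langle\alpha_{j_s},\alpha_{j_t}\rangle$, which is the exponent of this shuffle in $g\star v$.
\end{proof}

\noindent Give $\V$ the bilinear form for which the words are orthonormal. Let $J$ be the ideal of the free algebra $\V$ generated by the expressions (\ref{eq:serre}) in the letters. The linear map $x_{j_1}\cdots x_{j_\ell}\mapsto x_{j_1}\star\cdots\star x_{j_\ell}$ has a symmetric matrix, with image $U$ and kernel $J$. Hence $U=J^\perp$; compare \cite{leclerc}. For a word $v$, let $\partial_v$ be the linear map that sends each word $wv$ to $w$ and kills all other words. Since $J$ is an ideal, $U$ is stable under $\partial_v$ and under the analogous deletion on the left.

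\begin{corollary}\label{cor:inU}
The elements $G_k$ and $C_n^\pm$ lie in $U$.
\end{corollary}
\begin{proof}
Take a vector space with basis indexed by the vectors $m$ with all $m_j\in\{0,\sigma_j\}$. Let $X_j$ send $m$ to $m+\overline\alpha_j$ if this is again such a vector, and to zero otherwise. Then $X_j^2=0$. For $N\geq3$ also $X_jX_{j\pm1}X_j=0$, and operators with nonadjacent indices commute. So the $X_j$ satisfy (\ref{eq:serre}). The coefficients of $G_k$ are matrix entries of products of the $X_j$, and therefore $G_k\in J^\perp=U$.

For $\mu=\nu=0$ the left side of (\ref{eq:factor}) is $1$, by Lemma \ref{lem:cut}. So $D(0,0)$ is the inverse of $\sum(-1)^kG_k$, and its homogeneous components lie in $U$. The words $\wa$ and $\wb$ are paths from $0$ to $u$ and from $u$ to $0$, with all $h_s=1$. Hence $D(u,0)$ and $D(0,u)$ are obtained from $D(0,0)$ by deleting $\wa$ on the left and $\wb$ on the right, respectively. Now apply (\ref{eq:factor}) again.
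\end{proof}

\noindent For the second step, let $\fn$ be the Lie algebra of matrices in $\mathfrak{sl}_N[t]$ that are strictly upper triangular at $t=0$. Its enveloping algebra $U(\fn)$ is presented by the relations (\ref{eq:serre}) at $q=1$ \cite[Theorems~7.4, 9.11]{kac}. For $\beta\neq0$ the component $\fn_\beta$ has dimension $1$ if $\langle\beta,\beta\rangle=2$, dimension $N-1$ if $\overline\beta=0$, and dimension $0$ otherwise. A prefix or suffix of a word is {\it proper} if it is neither empty nor the whole word.

\begin{lemma}\label{lem:unique}
Let $\beta\neq0$ be a degree and $\theta$ an additive real function on degrees. Let $Z$ consist of the elements of $U$ of degree $\beta$ in whose words all proper prefixes have
\[
\text{\rm (i)}\ \ \theta\leq0,\ \text{assuming }\theta(\beta)>0;\qquad\text{or}\qquad
\text{\rm (ii)}\ \ \theta<0,\ \text{assuming }\theta(\beta)=0.
\]
Then $\dim Z\leq\dim\fn_\beta$. The same holds with suffixes in place of prefixes.
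\end{lemma}
\begin{proof}
Since $U=J^\perp$, the space $Z$ is defined by linear equations with coefficients regular at $q=1$. Setting $q=1$ cannot decrease the dimension of the solution space. In case (i), a solution at $q=1$ is a functional on $U(\fn)_\beta$ that kills $U(\fn)_\gamma U(\fn)_{\beta-\gamma}$ whenever $\gamma\neq0,\beta$ and $\theta(\gamma)>0$. Order a homogeneous basis of $\fn$ by decreasing $\theta$. The first factor of an ordered monomial of degree $\beta$ has $\theta>0$. So the functional kills every ordered monomial with two or more factors, and by the PBW theorem it is determined by its restriction to $\fn_\beta$. In case (ii) replace $\theta>0$ by $\theta\geq0$. For suffixes reverse the order.
\end{proof}

\noindent We come to the third step. Let $\Lambda=\mathbb N\deg A+\mathbb N\deg B$. This is the set of degrees $\gamma$ with $\overline\gamma_j=0$ for all $j\neq a,b$. Let $W$ be the span of the words with degree in $\Lambda$, all of whose prefixes have degrees $\gamma$ with $\sigma_j\overline\gamma_j\geq0$ for $j\neq a,b$. It is a $\star$-subalgebra containing $\natural(A)$ and $\natural(B)$.

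Deconcatenation $\Delta(w)=\sum_{w=w'w''}w'\otimes w''$ is a homomorphism for $\star$, when tensors are multiplied by
\[
(f\otimes f')(g\otimes g')=q^{\langle\deg f',\deg g\rangle}(f\star g)\otimes(f'\star g').
\]
Define $\Delta':W\to W\otimes W$ by keeping the terms with $\deg w'\in\Lambda$. If two prefixes of words in $W$ have total degree in $\Lambda$, then each has degree in $\Lambda$. So $\Delta'$ is a homomorphism too. Finally define a linear map $\rho:\V\to\V_2$ as follows. The coefficient of a word in $\rho(f)$ is the coefficient in $f$ of the word obtained by substituting $\wa,\wb$ for $x,y$.

\begin{proposition}\label{prop:pi}
There is an algebra homomorphism $\pi:U_2\to U\cap W$ with $x\mapsto\natural(A)$ and $y\mapsto\natural(B)$. The map $\rho$ is an algebra homomorphism on $W$. Moreover
\[
\Delta'\pi=(\pi\otimes\pi)\Delta,\qquad\qquad\partial_\wb\pi=\pi\partial_y,\qquad\qquad\rho\pi=\mathrm{id}.
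\]
\end{proposition}
\begin{proof}
The elements $f=\natural(A),\natural(B)$ are primitive, meaning that $\Delta'f=f\otimes1+1\otimes f$. Their degrees pair in the same way as those of $x,y$. It is standard that $q$-Serre expressions in primitive elements are primitive. So for either cubic $q$-Serre expression $S$ in $\natural(A),\natural(B)$, no word of $S$ has a proper prefix with degree in $\Lambda$. Apply Lemma \ref{lem:unique}(ii) with $\theta(\gamma)=-\sum_{j\neq a,b}\sigma_j\overline\gamma_j$. Since $\overline{\deg S}=\pm2u$, we get $S=0$. Thus $\pi$ exists. The first identity holds because it holds on $x,y$.

The degree of $B$ is not a sum of two nonzero elements of $\Lambda$. Since $\Delta'$ is a homomorphism, for homogeneous $f,g\in W$ we obtain
\[
\partial_\wb(f\star g)=f\star\partial_\wb g+q^{\langle\deg B,\deg g\rangle}\,\partial_\wb f\star g,
\]
and similarly for $\partial_\wa$. These are the rules obeyed by $\partial_y,\partial_x$ on $\V_2$, which gives the second identity. Also $\rho\partial_\wa=\partial_x\rho$ and $\rho\partial_\wb=\partial_y\rho$, so $\rho$ is multiplicative on $W$ by induction on length. The third identity now holds because it holds on $x,y$.
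\end{proof}

\begin{lemma}\label{lem:norm}
The word $(\wa\wb)^n\wb$ has coefficient $[2]^n$ in $C_n^+$. The word $\wa(\wa\wb)^n$ has coefficient $[2]^n$ in $C_n^-$.
\end{lemma}
\begin{proof}
In the first word, a position whose letter is neither $x_{a-1}$ nor $x_{b-1}$ has $h_s=1$. Its only edge of nonzero weight is the turning edge, of weight $1$. Contracting these edges does not change the tree sum. In a block $\wa$ the turning edges lead from $x_{b-1}$ down to $x_a$, and then to the letter $x_{a-1}$ of the next block $\wb$. In a block $\wb$ they lead from $x_{a-1}$ down to $x_b$, and then to the letter $x_{b-1}$ of the preceding block $\wa$. So the contracted graph, with its weights, is the graph of $(xy)^ny$ for $N=2$. Lemma \ref{lem:prod} gives the coefficient $[2]^n$. The second claim follows by mirror symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \cite[Theorem~1.7]{ter1}, the recursion (\ref{eq:rec}) applied to $x,y\in U_2$ produces $xC_n$, $C_ny$, $C_n$, multiplied by the scalars in our statement. So it suffices to show that
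\begin{equation}\label{eq:goal}
\pi(xC_n)=C_n^-,\qquad\qquad\pi(C_ny)=C_n^+,\qquad\qquad\pi(C_n)=C_n^0.
\end{equation}
Both $\pi(C_ny)$ and $C_n^+$ lie in $U$ and have degree $\beta=n\delta+\deg B$. Take a word in either of them, of length $\ell$. Let $m$ be one of its elevations starting from $u$, other than the last. Then $\sigma_jm_j\geq0$ for $j\neq a,b$. We claim that $m_a\geq1$ if all these coordinates vanish. For $C_n^+$ this is the Catalan condition. For $\pi(C_ny)$ the prefix has degree $r\deg A+s\deg B$ for some $r,s$. By the first identity in Proposition \ref{prop:pi}, some word of $C_n$ has a prefix with $r$ letters $x$ and $s$ letters $y$. So $m_a=1+r-s\geq1$, as claimed.

It follows that the linear function
\[
\phi(m)=m_a+\ell\sum_{j\neq a,b}\sigma_jm_j
\]
is at least $1$ on these elevations, while $\phi(u)=1$. So Lemma \ref{lem:unique}(i) applies with $\theta(\gamma)=-\phi(\overline\gamma)$, and both elements lie in a space of dimension at most one. In both, the coefficient of $(\wa\wb)^n\wb$ is $[2]^n$, by $\rho\pi=\mathrm{id}$ and Lemma \ref{lem:norm}. Hence $\pi(C_ny)=C_n^+$.

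For $\pi(xC_n)$ and $C_n^-$ we start from $0$. The same argument gives $\phi\geq1$ on every elevation but the first. Use the suffix form of Lemma \ref{lem:unique}(i) with $\theta(\gamma)=\phi(\overline\gamma)$, and compare the coefficients of $\wa(\wa\wb)^n$. Finally,
$\pi(C_n)=\pi\partial_y(C_ny)=\partial_\wb C_n^+=C_n^0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prod}]
The upper left entry is Lemma \ref{lem:prod}, and the lower right entry is its mirror image. The relabeling $x_j\mapsto x_{-j}$ is an automorphism for $\star$. It carries $\natural(A),\natural(B)$ to the corresponding elements for the frame $(\sigma',1-b,1-a)$, where $\sigma'_j=-\sigma_{1-j}$. By Theorem \ref{thm:main} it does the same for $C_n^\pm$. The new elevations are $m'_j=-m_{1-j}$, and this gives the other two entries.
\end{proof}

\section{The Catalan elements and Beck's root vectors}

We first recall Beck's basis \cite{beck2}, for any simple Lie algebra $\fg$; see \cite[Section~1]{bcp} and \cite[Section~3]{bn}. In this generality $\fn=\fn_+\oplus t\fg[t]$, where $\fn_+$ is the sum of the positive root spaces of $\fg$.
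\begin{enumerate}
\item[(B1)] The ordered monomials in Beck's root vectors form a basis of $U_q^+$. The roots $n\delta+\alpha$, with $\alpha$ a positive root of $\fg$, come first. Each has finitely many predecessors, and for fixed $\alpha$ they increase with $n$. Then come the imaginary roots, and then the roots $n\delta-\alpha$. The root vectors are polynomials in the $E_j$ with coefficients regular at $q=1$, and they specialize to a basis of $\fn$.
\item[(B2)] For Lusztig's nondegenerate form on $U_q^+$, each real root vector is orthogonal to all the other ordered monomials \cite[Proposition~40.2.4]{lusztig}, \cite[Section~3]{bn}.
\end{enumerate}
By the definition of that form, $(X,E_{j_1}\cdots E_{j_\ell})$ is the coefficient of $x_{j_1}\cdots x_{j_\ell}$ in $\natural(X)$, up to a nonzero factor that depends only on the degree.
\medskip

\noindent Return to $\mathfrak{sl}_N$ and take the standard frame $(i+1,i)$. Then $B=E_i$, and every word of $\natural(A)$ begins with $x_0$. An ordered monomial of degree $\delta-\alpha_i$ with at least two factors begins with a factor that does not involve $E_0$, so it is orthogonal to $A$. By (B2), $A$ is a nonzero multiple of $E_{\delta-\alpha_i}$. By \cite[Proposition~1.2]{bcp}, the recursion (\ref{eq:rec}) applied to $E_{\delta-\alpha_i},E_i$ produces $E_{(n+1)\delta-\alpha_i}$ and $E_{n\delta+\alpha_i}$. This gives the identification stated in Section 1.

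\begin{proof}[Proof of Proposition \ref{prop:pbw}]
Let $\se_{ab}$ denote the matrix units. After multiplication by suitable powers of $q-q^{-1}$, the expressions defining $A_n,B_n,H_n$ are regular at $q=1$. They specialize to $\pm t^{n+1}\se_{ab}$, $\pm t^n\se_{ba}$, $\pm t^n(\se_{aa}-\se_{bb})$. So the listed elements specialize to a basis of $\fn$. Their ordered monomials and the $q$-Serre ideal therefore span each homogeneous component of the free algebra at $q=1$, and hence over $\F$. By (B1) the number of these monomials in each degree is the dimension of $U_q^+$ in that degree.
\end{proof}

\noindent We use a second subscript $i$ for objects attached to the standard frame $(i+1,i)$. Up to the rescaling caused by our normalization of $A$, Beck's imaginary root vectors $E_{n\delta,i}$ are defined by
\[
\exp\Bigl((q-q^{-1})\sum_{n\geq1}E_{n\delta,i}\,t^n\Bigr)=1-(q-q^{-1})\sum_{n\geq1}H_{n,i}\,t^n .
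\]
Put $P_{n,i}=C^-_{n-1,i}\,x_i$ for $1\leq i\leq N-1$, and $P_{n,0}=P_{n,N}=0$.

\begin{theorem}\label{thm:beck}
For $n\geq1$ and $1\leq i\leq N-1$, the map $\natural$ sends
\[
E_{n\delta,i}\mapsto\frac{q^{-2n}(q-q^{-1})^{2n-1}}{n}\Bigl([2n]P_{n,i}-(-1)^n[n]\bigl(P_{n,i-1}+P_{n,i+1}\bigr)\Bigr).
\]
\end{theorem}
\begin{proof}
Logarithms are taken with respect to $\star$. We use two identities in $\V_2$ from \cite[Sections~8, 9]{ter2}, which are reproved in \cite{ruan}:
\begin{equation}\label{eq:logs}
\log\sum_{n\geq0}C_n=\sum_{n\geq1}\frac{[2n]}{n}\,xC_{n-1}y,\qquad
\log\sum_{n\geq0}(xy)^n=\sum_{n\geq1}\frac{(-1)^{n-1}[n]}{n}\,xC_{n-1}y .
\end{equation}
The first settles $N=2$, so assume $N\geq3$. Fix $n$. Let $\lambda$ and $p_j$ be the components of degree $n\delta$ of $\log\sum_kC^0_{k,i}$ and $\log\sum_kG_{k,j}$, where $1\leq j\leq N-1$. By Theorem \ref{thm:main}, $\natural(E_{n\delta,i})=q^{-2n}(q-q^{-1})^{2n-1}\lambda$.

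Let $W_0$ be the span of the words with degree in $\mathbb N\delta$, in whose prefixes no letter occurs more often than $x_0$. Deconcatenation at the prefixes with degree in $\mathbb N\delta$ is a homomorphism $\Delta_0:W_0\to W_0\otimes W_0$, for the same reason as $\Delta'$. The path conditions show that $C^0_{k,i}$ and $G_{k,j}$ lie in $W_0$. We have $\Delta_0f=f\otimes f$ for $f=\sum_kG_{k,j}$ by definition. The same holds for $f=\sum_kC^0_{k,i}$ by (\ref{eq:goal}), Proposition \ref{prop:pi} and the product formula for $C_k$. So $\lambda$ and the $p_j$ belong to the space $Z$ of $\Delta_0$-primitive elements of $U\cap W_0$ of degree $n\delta$. Lemma \ref{lem:unique}(ii), with $\theta(\alpha_0)=1-N$ and $\theta(\alpha_j)=1$ for $j\neq0$, gives $\dim Z\leq N-1$.

Next we find $p_j$. Its words are Catalan paths from $0$ to $0$ for the frame $(j+1,j)$, and such paths end with $x_j$. Deleting this letter leaves an element of $U$ supported on Catalan paths from $0$ to $u$. As in the proof of Theorem \ref{thm:main}, it is a multiple of $C^-_{n-1,j}$. The map $\rho$ for this frame sends $G_{k,j}\mapsto(xy)^k$ and $P_{n,j}\mapsto xC_{n-1}y$. So (\ref{eq:logs}) gives
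\begin{equation}\label{eq:pj}
p_j=\frac{(-1)^{n-1}[n]}{n}P_{n,j}.
\end{equation}
These nonzero elements have different last letters, so they form a basis of $Z$. Write $\lambda=\sum_jc_jp_j$.

Apply the map $\rho$ for the frame $(i+1,i)$. A nonempty word of $W_0$ made of blocks $\wa,\wb$ must end with $\wb=x_i$. Hence $\rho(p_j)=0$ for $j\neq i$, and (\ref{eq:logs}) gives $c_ip_i=[2n]P_{n,i}/n$.

For $j\neq i$ we use Feigin's homomorphism. Pick a word $x_{l_1}\cdots x_{l_N}$ of $G_{1,j}=P_{1,j}$, and take variables with $t_{l_s}t_{l_r}=q^{\langle\alpha_{l_r},\alpha_{l_s}\rangle}t_{l_r}t_{l_s}$ for $r<s$. Let
\[
\chi\bigl(x_{l_1}^{k_1}\cdots x_{l_N}^{k_N}\bigr)=\frac{t_{l_1}^{k_1}\cdots t_{l_N}^{k_N}}{\prod_rq^{k_r(k_r-1)/2}[k_r]!},
\]
and let $\chi$ kill all other words. By the $q$-binomial theorem $\chi$ is a homomorphism for $\star$. Put $\tau=t_{l_1}\cdots t_{l_N}$. The words of $G_{k,l}$ have no two equal adjacent letters, and end with $x_l$ if $k\geq1$. So $\chi(\sum_kG_{k,l})$ is $1+\tau$ for $l=j$, and $1$ otherwise. Inserting $x_i$ into the words of $\natural(A)$ to compute $\natural(H_{1,i})$, we find
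\[
C^0_{1,i}=[2]P_{1,i}+P_{1,i-1}+P_{1,i+1}.
\]
So $\chi(C^0_{1,i})$ is $\tau$ if $|i-j|=1$, and $0$ otherwise. In the chosen word, $x_i$ lies between $x_{i-1}$ and $x_{i+1}$, so $t_i$ commutes with $\tau$. By (\ref{eq:rec}), $\chi\natural$ kills $B_{k,i}$ for $k\geq1$ and $H_{k,i}$ for $k\geq2$. Thus $\chi(\sum_kC^0_{k,i})$ is $1+\tau$ if $|i-j|=1$, and $1$ otherwise. Taking logarithms gives $c_j=1$ in the first case and $c_j=0$ in the second. Together with (\ref{eq:pj}), this proves the theorem.
\end{proof}

\section{The proof of Theorem \ref{thm:width}}

We obtain the upper bound from the determinants, and the lower bounds by setting $q=1$.

\begin{proof}[Proof of Theorem \ref{thm:width}(iii)]
By mirror symmetry and $C_n^0=\partial_\wb C_n^+$, it suffices to treat $C_n^+$. Fix $\gamma$ and put $m=u+\overline\gamma$. We must bound the rank of the matrix $(\det L(vw))$, where $v$ is a path from $u$ to $m$ and $w$ is a path from $m$ to $0$, of the given degrees. By Lemma \ref{lem:cut} we may assume $m\neq0$. Let $I^\pm=\{j:\pm m_j>0\}$.

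By the same lemma, an edge of nonzero weight from $v$ to $w$ runs along some $j\in I^+$, and ends at the first $x_{j-1}$ of $w$. An edge of nonzero weight leaving $w$ runs along some $j\in I^-$, and ends at the last $x_{j-1}$ of $v$ or at $*$. Hence
\[
L(vw)=\begin{pmatrix}L_v&-Y_vZ_w\\-Y_wZ_v&L_w\end{pmatrix}.
\]
Here $Y_v,Y_w$ record the weights of these edges in columns indexed by $I^+,I^-$, and the $0,1$ matrices $Z_w,Z_v$ record their endpoints. Each matrix depends only on the word in its subscript.

All weights have nonnegative coefficients. So if $\det L_w=0$, then by the matrix-tree theorem some position of $w$ cannot leave $w$ along edges of nonzero weight, and column $w$ vanishes. Otherwise
\[
\det L(vw)=\det L_w\cdot\det(L_v-Y_vQ_wZ_v),\qquad\qquad Q_w=Z_wL_w^{-1}Y_w .
\]
The last determinant is a linear combination of the minors of $Q_w$, including the empty minor, with coefficients depending only on $v$.

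We find two constraints on $Q_w$. Row sums give $L_w\mathbf1=Y_w\mathbf1$, so $Q_w\mathbf1=\mathbf1$. For the second, at each cut of $w$ let $-c_j$ be the number of letters $x_j$ to its right. The elevation there has coordinates $c_j-c_{j-1}$. Put
\[
F_j=\sigma_j\frac{q^{2c_j}-q^{2c_{j-1}}}{q-q^{-1}}=q^{c_j+c_{j-1}}\bigl[\,|c_j-c_{j-1}|\,\bigr].
\]
Suppose that position $s$ carries $x_j$, and that $c_j=c$ just to its left. Passing $s$ in direction $\sigma_j$ raises $F_j$ by $q^{2c+1}$. Passing $s$ in direction $\sigma_{j+1}$ lowers $F_{j+1}$ by $q^{2c+1}$, from the value $z_s[h_s]$, where $z_s=q^{2c+1+\varepsilon_s(h_s-1)}$. Send along each edge out of $s$ a flow equal to $z_s$ times its weight. The turning edge then carries $q^{2c+1}$, and the straight edge carries the lowered value of $F_{j+1}$.

Let $F^\pm$ be the row vectors $(F_j)_{j\in I^\pm}$ at the left end of $w$. These do not depend on $w$. If $F^+$ enters from the left, the flow along $j$ through each cut is $F_j$, and flow is conserved at every position. In other words $zL_w=F^+Z_w$ and $zY_w=F^-$. Therefore $F^+Q_w=F^-$.

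Since $F^\pm\mathbf1\neq0$, we have $\F^{I^\pm}=\F\mathbf1\oplus\ker F^\pm$. In bases that do not depend on $w$ we thus have $Q_w=1\oplus Q'_w$, where $Q_w'$ has size $(|I^+|-1)\times(|I^-|-1)$. The rank is at most the number of minors of $Q'_w$, which is
\[
\binom{|I^+|+|I^-|-2}{|I^-|-1}\leq\binom{N-2}{i-1}.\qedhere
\]
\end{proof}

\noindent Now let $\fg$ be arbitrary and let $\beta$ be a positive real root. Scale $\natural(E_\beta)$ so that its coefficients are regular at $q=1$ and do not all vanish there. Their values at $q=1$ define a nonzero functional $f$ on $U(\fn)_\beta$. By (B1) and (B2), $f$ kills all ordered monomials with at least two factors, and this property determines $f$ up to a scalar. Ranks cannot increase under specialization. So for each $\gamma$ the width of $\natural(E_\beta)$ is at least the rank of the pairing
\begin{equation}\label{eq:pair}
U(\fn)_\gamma\times U(\fn)_{\beta-\gamma}\to\mathbb C,\qquad\qquad(Y,X)\mapsto f(YX).
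\end{equation}
Let $\se_j,\mathsf f_j$ be the Chevalley generators of $\fg$, and let $M$ be the simple $\fg$-module of highest weight $-\alpha_i$.

\begin{lemma}\label{lem:mult}
The supremum in Theorem \ref{thm:width}(i) is at least every weight multiplicity of $M$.
\end{lemma}
\begin{proof}
Take the lowest weight Verma module for $\fg$ with generator $v$ of weight $0$. Let $\fn$ act on it by setting $t=1$. For $X\in U(\fn)$ of degree $n\delta+\alpha_i$, the vector $Xv$ is a multiple of $\se_iv$. This multiple vanishes for an ordered monomial with at least two factors, since the last factor of such a monomial is not in $\fn_+[t]$. So we may assume $Xv=f(X)\se_iv$.

The vector $\se_iv$ generates a Verma module of lowest weight $\alpha_i$. Let $\nu\neq0$ be a sum of at most $n$ simple roots. Every monomial of weight $-\nu$ in the $\mathsf f_j$ is the value at $t=1$ of an element of $U(\fn)_{n\delta-\nu}$. So for $\gamma=n\delta-\nu$ the pairing (\ref{eq:pair}) contains the Shapovalov pairing of this Verma module in weight $\alpha_i+\nu$. The rank of the latter is the multiplicity of $-\alpha_i-\nu$ in $M$.
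\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width}(i)]
The module $M$ is infinite-dimensional and its highest weight is integral. An infinite-dimensional simple highest weight module with bounded weight multiplicities exists only in types $A$ and $C$ \cite{bbl}, and in type $C$ of rank at least two its highest weight is not integral \cite[Section~9]{mathieu}. By Lemma \ref{lem:mult} the supremum is infinite outside type $A$.

For $\mathfrak{sl}_N$ the upper bound is part (iii). It remains to find a weight of $M$ with multiplicity at least $\binom{N-2}{i-1}$. This multiplicity is known from \cite{mathieu}, but there is a short direct argument. The algebra $\mathfrak{sl}_N$ acts on the polynomials in the entries $z_{cd}$ of an $i\times(N-i)$ matrix, these being coordinates on the big cell of a Grassmannian. The action is spanned by the partial derivatives, the row and column operations, and the derivations $R_{cd}:z_{c'd'}\mapsto z_{cd'}z_{c'd}$. Work modulo constants. Every nonzero submodule contains a nonzero linear form, by differentiation. So the linear forms generate a simple module, and this is $M$.

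Let $d_r$ be the leading $r\times r$ minor, and let $K_d$ be the cofactors of the last row of $d_{r+1}$. Laplace expansion gives
\[
R_{11}(z_{11}^kd_r)=(k+1)z_{11}^{k+1}d_r,\qquad\qquad\sum_{d=1}^{r+1}R_{r+1,d}K_d=-r\,d_{r+1}.
\]
So $M$ contains every $z_{11}^kd_r$ with $1\leq r\leq\min(i,N-i)$. Hence it contains the summand $S_\lambda\mathbb C^i\otimes S_\lambda\mathbb C^{N-i}$ of the Cauchy decomposition for every hook $\lambda$. A hook with $r$ rows has $\binom{p-1}{r-1}$ semistandard tableaux of a given content with $p$ positive parts. A weight that involves every row and column therefore has multiplicity at least
\[
\sum_{r\geq1}\binom{i-1}{r-1}\binom{N-i-1}{r-1}=\binom{N-2}{i-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width}(ii)]
Take $\beta=n\delta+\alpha_1+\alpha_2$ and scale $f$ so that $f([\se_1,\se_2]t^n)=1$. Then $f(\se_1t^k\cdot\se_2t^{n-k})$ is $0$ if $k\delta+\alpha_1$ precedes $(n-k)\delta+\alpha_2$, and $1$ otherwise. By (B1) it equals $1$ exactly when $k\geq p$, where both $p$ and $n-p$ tend to infinity with $n$.

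Let $\omega_1,\omega_2$ be the first two fundamental coweights. For $0\leq r\leq p$ and $0\leq s\leq n-p$ put
\[
Y_r=(\omega_1t)^r(\omega_2t)^{p-r},\qquad\qquad X_s=\se_1t^s\cdot\se_2t^{n-p-s}.
\]
The root vectors outside $\fn_+[t]$ span a subalgebra of $\fn$ and come last in the order. So $f$ kills $U(\fn)\,\omega_jt$. Moving the factors of $Y_r$ to the right, we get
\[
f(Y_rX_s)=f(\se_1t^{r+s}\cdot\se_2t^{n-r-s}).
\]
This is $1$ for $r+s\geq p$ and $0$ otherwise. So for large $n$ and $\gamma=p\delta$, the pairing (\ref{eq:pair}) has rank at least $\min(p,n-p)+1$, which tends to infinity.
\end{proof}

\end{document}
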